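\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Full Lie symmetry algebras and ordinary differential equations of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every $r$-dimensional Lie algebra of analytic vector fields in two or more variables is shown to be the full point symmetry algebra of a system of ordinary differential equations of any prescribed order $n\geq\max(r,2)$, except for the intransitive algebras in the plane at $n=r$. The bound on $n$ is sharp. For scalar equations of order $n\geq4$ all full symmetry algebras are determined, and an explicit test which excludes further symmetries is given. The integration of the fourth order equations is discussed.
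\end{abstract}

\section{Introduction}

In the 1880s Sophus Lie (1842--1899) turned his list of the continuous groups of the plane into a classification of ordinary differential equations (ODEs). For each group he computed the differential invariants, wrote down the equations which the group leaves unchanged, and explained how far the group helps to integrate them \cite{Lie}. This procedure starts from a Lie algebra $\g$ and delivers the equations which {\em admit} $\g$. It does not say whether $\g$ is the {\em full} symmetry algebra of any of them, and sometimes it is not. For instance, the fourth order equations which admit $\langle\p_y,x\p_y,x^2\p_y,x^3\p_y\rangle$ are $y^{iv}=F(x)$, and each of them has eight symmetries.

Much is known about admitted algebras. Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO} classified the real Lie algebras of vector fields in the plane. Cerquetelli, Ciccoli and Nucci \cite{CCN} realized in the plane 21 of the 30 entries in the list of four-dimensional algebras of Patera and Winternitz \cite{PW}, found fourth order equations which admit these realizations, and described their integration. Fatima, Ayub and Mahomed \cite{FAM} supplemented their tables. Popovych et al.\ \cite{PBNL} found the realizations of these algebras in any number of variables, and Nesterenko \cite{Nest} computed the differential invariants of all real planar algebras. Shah, Mahomed and Azad \cite{SMA} listed the scalar equations of order $n$ which admit an algebra of dimension at least $n$, and recorded several cases in which more symmetries appear. Further results on highly symmetric equations are in \cite{KAAM,KS}. For systems, Gonz\'alez-Gasc\'on and Gonz\'alez-L\'opez \cite{GG} proved that every finite-dimensional local group is admitted by some system of ODEs.

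Less is known about full algebras when the equation contains arbitrary functions. Campoamor-Stursberg \cite{Camp} gave, for each $n\geq4$, an equation whose full algebra is one particular realization of ${\mathfrak{sl}}(2,\R)$. We know of no such result for arbitrary algebras. In this paper we prove the following.

\begin{theorem}\label{main}
Let $\g$ be a real Lie algebra of analytic vector fields on a domain of $\R^{1+m}$, $m\geq1$, of dimension $r\geq1$, and let $n\geq\max(r,2)$. Then $\g$ is locally the full point symmetry algebra of a system of $m$ ODEs of order $n$, unless $m=1$, $n=r$ and $\g$ is intransitive, in which case it never is. For every $m$ and every $2\leq n<r$ the conclusion fails for some $\g$.
\end{theorem}

In fact a generic invariant system has no further symmetry, and a lower order often suffices (Theorem \ref{generic}). For scalar equations we give an explicit condition on the arbitrary function (Theorem \ref{test}). In the setting of \cite{CCN}, which is $m=1$, $r=n=4$, it follows that exactly 19 of the 21 entries are full symmetry algebras. Moreover we treat scalar equations with $r>n\geq4$ (Theorem \ref{large}). The canonical forms in that range are known \cite{Lie,Olver,SMA}, and we only add a uniform proof of when their algebra is full. Theorems \ref{main} and \ref{large} together decide, for every planar algebra and every $n\geq4$, whether the algebra is the full symmetry algebra of an equation of order $n$. Finally we discuss integration.

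\section{Lie algebras of vector fields and their invariants}

All objects are real analytic. Let $M\subset\R^{1+m}$ be a domain with coordinates $x$ and $y=(y^1,\ldots,y^m)$. We write $y_j$ for the $j$th derivative of $y$, $D$ for the total derivative, and $J^k=M\times\R^{mk}$ for the jet space. A vector field $X=\xi\p_x+\eta\cdot\p_y$ has the characteristic $Q=\eta-\xi y_1$. Its prolongations, also denoted by $X$, satisfy
\begin{equation}\label{prol}
Xy_j=D^jQ+\xi y_{j+1},\qquad X(Du)=D(Xu)-(D\xi)Du .
\end{equation}

A system of order $n\geq2$ has the form $y_n=f(x,y,\ldots,y_{n-1})$, with $f$ defined on a box $U=U_0\times U_1\subset J^{n-1}$, $U_0\subset M$. A symmetry is a vector field on a subdomain of $M$ whose prolongation is tangent to the system over some nonempty open part of $U$. We call $\g$ the {\em full} symmetry algebra if the symmetries are precisely the restrictions of the elements of $\g$. Equivalence always means local point equivalence near generic points.

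Let $r=\dim\g$, and let $\rho_k$ be the dimension of the generic orbits of $\g$ in $J^k$. The next three lemmas are versions of the classical stabilization theory of prolonged actions \cite{Ovs}, \cite[Chapter 5]{Olver}. We prove them in the form that we need.

\begin{lemma}\label{indep}
If $X_1,\ldots,X_r$ are linearly independent vector fields on $M$, then for large $k$ their prolongations are pointwise independent on a dense open subset of $J^k$.
\end{lemma}

\begin{proof}
Take a segment $y={\rm const}$ in $M$ and its 1-jets at $r$ distinct points. The characteristic of a nonzero field does not vanish on any open subset of $J^1$. Hence we can move these jets one after the other, as little as we please, so that no nonzero combination of the characteristics vanishes at all of them. By Hermite interpolation the new jets lie on a polynomial graph close to the segment. Along this graph the characteristics are linearly independent analytic functions of $x$, so their $k$-jets at a chosen point are independent for large $k$.

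If the prolongation of a combination of the $X_i$ vanishes at the corresponding point of $J^k$, then $D^jQ=0$ there for $j\leq k$, by (\ref{prol}). The combination is therefore trivial. By analyticity, independence at one point gives independence on a dense open set.
\end{proof}

\begin{lemma}\label{bound}
Let $n\geq1$, let $I_1,\ldots,I_d$, $d\geq1$, be independent local functions on $J^{n-1}$, and let $K=(K^1,\ldots,K^m)$ be local functions on $J^n$ with $\p K/\p y_n$ invertible. The vector fields which annihilate all $I_j$ and $K^a$ on a given open set form a space of dimension at most $1+mn-d$.
\end{lemma}

\begin{proof}
Since $I_1$ is not constant, we may work where $DI_1\neq0$. By (\ref{prol}) our fields annihilate $K_l=\big((DI_1)^{-1}D\big)^lK$ for all $l\geq0$, and
$$\p K_l/\p y_{n+l}=(DI_1)^{-l}\,\p K/\p y_n .$$
Thus they annihilate $d+m(l+1)$ independent functions on $J^{n+l}$, which has dimension $1+m(n+l+1)$. At each point they span at most $1+mn-d$ dimensions, whatever $l$ is. Now apply Lemma \ref{indep}.
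\end{proof}

\begin{lemma}\label{rank}
For all $k$ we have $\rho_k\geq\min(r,k+1)$.
\end{lemma}

\begin{proof}
Suppose that $\rho_{k+1}=\rho_k<\dim J^k$. Near a generic point $\g$ has $d=\dim J^k-\rho_k\geq1$ independent invariants on $J^k$ and $m$ further ones on $J^{k+1}$. No nonzero vector tangent to an orbit projects to zero in $J^k$, so the latter invariants have an invertible Jacobian with respect to $y_{k+1}$. Lemma \ref{bound} gives $r\leq\rho_k$.

Therefore, if $\rho_k<r$, then either $\rho_{k+1}>\rho_k$ or $\rho_k=\dim J^k\geq k+2$. Since $\rho_0\geq1$ for $r\geq1$, the claim follows by induction.
\end{proof}

We also need invariants of a special form. Give $y_j$ the weight $j-1$ and functions on $J^1$ the weight $0$. Under a point transformation $\bar y_{j+1}=D\bar y_j/D\bar x$, and $D$ raises the weight by at most one. Hence $\bar y_j$ is a polynomial in $y_2,\ldots,y_j$ of weight at most $j-1$, with coefficients on $J^1$. The same holds for $Xy_j$. In particular:
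\begin{itemize}
\item[(A)] for $n\geq2$, $\bar y_n$ and $Xy_n$ are affine in $y_n$;
\item[(B)] for $n\geq4$ they are jointly affine in $(y_{n-1},y_n)$, because $2(n-2)>n-1$.
\end{itemize}

Let $n\geq2$ and $\rho_{n-1}=r$. On a small box $U$ around a generic point of $J^{n-1}$ the action is locally free, and there are $d=1+mn-r$ independent invariants $I=(I_1,\ldots,I_d)$. Choose a slice in $U$ transversal to the orbits, put $K=y_n$ above the slice, and extend $K$ so that it is constant on the local orbits in $J^n$. By (A), $K$ is affine in $y_n$ with invertible linear part. The systems over $U$ which admit $\g$ are then
\begin{equation}\label{system}
K=F(I),
\end{equation}
with $F$ an arbitrary function with values in $\R^m$.

If $m=1$, $n\geq4$ and $\rho_{n-2}=r$, we take the slice in $J^{n-2}$ and extend both $y_{n-1}$ and $y_n$. By (A) and (B) we obtain an invariant $t$ affine in $y_{n-1}$ and an invariant $K$ affine in $(y_{n-1},y_n)$, which together are fibre coordinates of $J^n\to J^{n-2}$. If $I_1,\ldots,I_{n-r}$ are independent invariants on $J^{n-2}$, the equations which admit $\g$ are
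\begin{equation}\label{scalar}
K=F(I_1,\ldots,I_{n-r},t).
\end{equation}

\begin{center} {\bf Algebra} $A_{4,12}$ \end{center}
The realization found in \cite{CCN} is
\begin{equation}\label{a412}
\p_y,\qquad x\p_y,\qquad y\p_y,\qquad -(1+x^2)\p_x-xy\p_y .
\end{equation}
Here $\rho_2=4$, and the invariants computed there already have the required form:
\begin{equation}\label{a412inv}
t=(1+x^2)\frac{y_3}{y_2}+3x,\qquad
K=(1+x^2)^2\frac{y_4}{y_2}+8x(1+x^2)\frac{y_3}{y_2}+12x^2 .
\end{equation}

\section{Equations admitting exactly a given Lie symmetry algebra}

An additional symmetry of (\ref{system}) may depend on $F$, so it is not enough to show that no additional field preserves all these systems at once. We use instead the fact that a point symmetry has a single jet at a point of $M$, while its determining equations must hold along the whole fibre above that point. One function $F$ can impose different conditions at different points of the fibre.

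\begin{theorem}\label{generic}
Let $n\geq2$ and suppose that
\begin{equation}\label{hyp}
\rho_{n-1}=r,\qquad m(n-1)>r-\rho_0 .
\end{equation}
Then there is a nonzero polynomial $\Pi$ in the values and first derivatives of $F$ at finitely many distinct points such that $\g$ is the full symmetry algebra of (\ref{system}) whenever $\Pi\neq0$. In particular, for every large degree this holds for a dense open set of polynomials $F$.
\end{theorem}

\begin{proof}
Use $(\zeta,\lambda)$, with $\zeta\in U$ and $\lambda=K$, as coordinates on $J^n$. If $\zeta$ lies above $p\in U_0$, the numbers $XI_j(\zeta)$ and $XK^a(\zeta,\lambda)$ depend linearly on the $n$-jet of $X$ at $p$. Through Taylor coefficients we identify the spaces of these jets, for all $p$, with one finite-dimensional space $W$. For an $m\times d$ matrix $\Lambda$ consider the linear forms on $W$
\begin{equation}\label{forms}
\varphi^a(\zeta,\lambda,\Lambda):\quad X\longmapsto XK^a(\zeta,\lambda)-\sum_j\Lambda^a_j\,XI_j(\zeta).
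\end{equation}
They are analytic in $\zeta$ and, by (A), affine in $(\lambda,\Lambda)$. The determining equations of (\ref{system}) say that the jets of $X$ are annihilated by
\begin{equation}\label{det}
\varphi^a_F(\zeta)=\varphi^a\big(\zeta,F(I(\zeta)),F'(I(\zeta))\big),\qquad a=1,\ldots,m.
\end{equation}

We first note that $I$ is not constant on the fibre $\{p\}\times U_1$ for $p$ in a dense open subset of $U_0$. Otherwise, by analyticity, the $I_j$ would be independent invariants on $M$. This gives $1+mn-r\leq1+m-\rho_0$, contrary to (\ref{hyp}).

Let $\Omega_p\subset W^*$ be the span of all the forms (\ref{forms}) with $\zeta$ above $p$ and with $a,\lambda,\Lambda$ arbitrary. By varying $\Lambda$ we see that $\Omega_p$ contains each of the forms $X\mapsto XI_j(\zeta)$ and $X\mapsto XK^a(\zeta,\lambda)$. Let $N$ be the maximum of $\dim\Omega_p$. It is attained on an open set, hence at a point $p_0$ on whose fibre $I$ is not constant. Choose a basis of $\Omega_{p_0}$ of the form
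$$\varphi^{a_i}(\zeta_i,\lambda_i,\Lambda_i),\qquad \zeta_i=(p_0,v_i),\qquad i=1,\ldots,N.$$
Independence survives small changes of the $v_i$, and the level sets of $I$ are nowhere dense in the fibre. So we may assume that the points $I(\zeta_i)$ are distinct.

Keep the $\zeta_i$ fixed. Some $N\times N$ minor of these forms is a nonzero polynomial $\Pi$ in the $\lambda_i$ and $\Lambda_i$. We evaluate it at $\lambda_i=F(I(\zeta_i))$, $\Lambda_i=F'(I(\zeta_i))$. Since the points $I(\zeta_i)$ are distinct, Hermite interpolation shows that these data take arbitrary values already on polynomials $F$ of degree at most $2N-1$.

Now let $\Pi\neq0$ for $F$. The $N$ forms $\varphi_F^{a_i}(p,v_i)$ are analytic in $p$ and independent at $p_0$. Hence they are independent for $p$ in a dense open subset of $U_0$. There they span $\Omega_p$, because $\dim\Omega_p\leq N$. Let $X$ be a symmetry. Its determining equations hold on an open part of $U$, and so by analyticity along the whole fibres through that part. Thus its jet at $p$ is annihilated by $\Omega_p$ for all $p$ in an open set, that is, $XI_j=0$ and $XK^a=0$ there. By Lemma \ref{bound} the fields with this property form a space of dimension at most $1+mn-d=r$. This space contains $\g$, so $X\in\g$.
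\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq\max(r,2)$. Lemma \ref{rank} gives $\rho_{n-1}=r$. Moreover
$$m(n-1)\geq n-1\geq r-1\geq r-\rho_0,$$
with equality throughout only if $m=1$, $n=r$ and $\rho_0=1$. In all other cases Theorem \ref{generic} applies.

In the exceptional case $\g$ is one of the three intransitive types of Table 1. Let $L$ be the monic linear differential operator whose kernel is the space $V$ of that table. For type 20 we have $\dim V=n$, and an invariant equation has the form $Ly=\Phi(x)$. For type 21 we have $\dim V=n-1$, and it has the form $D(Ly)=\Phi(x)Ly$. Both are linear, so they have at least $n+1$ symmetries. For type 11 we have $n=3$, and the equation is $S=\Phi(x)$, where
\begin{equation}\label{schwarz}
S=\frac{y_3}{y_1}-\frac32\,\frac{y_2^2}{y_1^2}
\end{equation}
is the Schwarzian derivative. If one of its solutions is taken as the new independent variable, it becomes $S=0$, which also admits $\p_x$.

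Finally, let $n<r$ and $\g=\langle x^j\p_{y^1}:0\leq j<r\rangle$. For each $x_0$ this algebra contains $(x-x_0)^n\p_{y^1}$, whose prolongation to $J^n$ equals $n!\,\p/\p y^1_n$ at $x=x_0$. So no system of order $n$ admits $\g$.
\end{proof}

\begin{corollary}\label{four}
\begin{itemize}
\item[(i)] Of the 30 entries in the list of four-dimensional real Lie algebras \cite{PW}, exactly 19 are full symmetry algebras of scalar fourth order equations. They are the 21 realized in \cite{CCN}, except $4A_1$ and $A_{4,5}^{1,1}$.
\item[(ii)] All 21 are full symmetry algebras of scalar equations of each order $n\geq5$.
\item[(iii)] All 30 are full symmetry algebras of pairs of fourth order equations.
\item[(iv)] Every real Lie algebra of dimension $r\geq2$ is the full symmetry algebra of a system of $r-1$ second order equations.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the algebras in (i) are those with a transitive realization in the plane. These realizations are read off from Table 1, and Table 3 lists them with their 19 isomorphism types. Part (ii) is immediate from Theorem \ref{main}.

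For (iii) we need a faithful realization in three variables. A nonabelian algebra has a one-dimensional subalgebra which is not an ideal, and it acts faithfully on the corresponding local homogeneous space. For $4A_1$ take $x^j\p_{y^1}$, $0\leq j\leq3$. For (iv) apply Theorem \ref{generic} to the right-invariant fields on a Lie group, for which $\rho_0=r=1+m$.
\end{proof}

For scalar equations the condition $\Pi\neq0$ can be replaced by an explicit one. The hypothesis $\rho_{n-2}=r$ below holds for every algebra with $r<n$, by Lemma \ref{rank}.

\begin{theorem}\label{test}
Let $m=1$, $n\geq4$ and $\rho_{n-2}=r$. Suppose that, for generic fixed values of the $I_j$, the functions of $t$
\begin{equation}\label{wr}
F_{tt},\qquad F_{ttt},\qquad tF_{ttt},\qquad F_{ttI_1},\ \ldots,\ F_{ttI_{n-r}}
\end{equation}
are linearly independent over $\R$. Then $\g$ is the full symmetry algebra of (\ref{scalar}). This is the case for
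$$F=e^{t^2}+\sum_{j=1}^{n-r}I_je^{jt}.$$
If $r=n$, it is the case for every $F(t)$ whose second derivative is not of the form
\begin{equation}\label{exc}
c\,|t-t_0|^{h}\qquad\mbox{or}\qquad c\,e^{ht}\qquad(c,h,t_0\in\R).
\end{equation}
\end{theorem}

\begin{proof}
By (A) and (B), any vector field $X$ satisfies
$$XI_j=\gamma_j,\qquad Xt=at+b,\qquad XK=\mu K+a_1t+b_1,$$
where all the coefficients are functions on $J^{n-2}$. The determining equation is
\begin{equation}\label{det2}
\mu F+a_1t+b_1=\sum_j\gamma_jF_{I_j}+(at+b)F_t .
\end{equation}
Fix a generic point of $J^{n-2}$ and differentiate twice with respect to $t$:
$$(\mu-2a)F_{tt}=\sum_j\gamma_jF_{ttI_j}+(at+b)F_{ttt}.$$
The independence of (\ref{wr}) gives $\gamma_j=a=b=\mu=0$, and then (\ref{det2}) gives $a_1=b_1=0$. So $X$ annihilates the $I_j$, $t$ and $K$. Lemma \ref{bound} with $d=n-r+1$ shows that $X\in\g$.

For the displayed $F$ we have $F_{ttI_j}=j^2e^{jt}$. Modulo the span of the $e^{jt}$ and $te^{jt}$, the first three functions in (\ref{wr}) are $e^{t^2}$ times polynomials of degrees 2, 3 and 4. Hence all the functions (\ref{wr}) are independent. If $r=n$, dependence means a nontrivial relation $(at+b)F'''=\lambda F''$ with constant $a,b,\lambda$, and its solutions $F''$ are of the form (\ref{exc}).
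\end{proof}

\begin{center} {\bf Algebra} $A_{4,12}$ \end{center}
With the invariants (\ref{a412inv}), the equation $K=F(t)$ is the one derived in \cite{CCN}. By Theorem \ref{test} its full symmetry algebra is (\ref{a412}) for all $F$ outside two families with at most five parameters. One may take $F=\sin t$ or $F=t^4+t^2$. Some restriction on $F$ is necessary. An affine $F$ gives a linear equation, and $F=\frac43t^2$ gives $3y_2y_4=4y_3^2$, which has six symmetries. We do not claim that every $F$ with second derivative (\ref{exc}) yields more symmetries. It does so precisely when the equation is equivalent to one of those in the next section.

\section{Scalar equations of order $n$ admitting more than $n$ symmetries}

We put
$$\Delta=3y_2y_4-5y_3^2,\qquad \Theta=9y_2^2y_5-45y_2y_3y_4+40y_3^3 .$$
Besides Table 1 we use the following known facts.
\begin{itemize}
\item An equation of order $n\geq3$ has at most $n+4$ symmetries \cite[Chapter 6]{Olver}.
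\item A linear equation of order $n\geq3$ is equivalent to one in rows 1--3 of Table 2, and its full algebra is the one shown there \cite{BPS,ML}.
\item Type 5 is locally simply transitive on $J^3$ where $y_2\neq0$, and its invariants up to order five are functions of $\Delta|y_2|^{-8/3}$ and $\Theta y_2^{-4}$. The determinant of the generators of type 8, prolonged to $J^6$, is a nonzero constant times $y_2\Theta^2$ \cite{Lie,Nest,Olver}.
\end{itemize}

\begin{theorem}\label{large}
Let $m=1$ and $r>n\geq4$. Then $\g$ is the full symmetry algebra of an equation of order $n$ if and only if it is equivalent to an algebra in Table 2. The equations which have that full algebra are those listed in the table.
\end{theorem}

\begin{proof}
We first find the nonlinear equations which admit an algebra of Table 1 with $r>n$.

Consider types 20--28, including type 15 as type 28 with $k=1$. The invariants of $V\p_y$ are $x$, $w=Ly$ and the derivatives of $w$; for $V=P_k$ we have $w=y_k$. If $k>n$ there is no invariant equation, and if $k=n$ it is the linear equation $w=\Phi(x)$. So let $k<n$. Then $r>n$ excludes types 20--22.

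Types 23--25 require $k=n-1$, and the equation is $Dw=\Phi(w)$. For type 23, $\Phi$ is linear. For type 24 the condition is
$$(\alpha-n+1)\,w\,\Phi'=(\alpha-n)\,\Phi,$$
which gives a linear equation or row 4. For type 25 it is $(n-1)!\,\Phi'=-\Phi$, which gives a linear equation or row 5. For type 26 the two scalings force $y_n=0$ if $k=n-1$, and the equation of row 6 if $k=n-2$.

For types 27 and 28 put $z=|y_k|^{-1/(k+1)}$. The field $X=x^2\p_x+(k-1)xy\p_y$ satisfies
$$Xy_j=(k-1-2j)xy_j+j(k-j)y_{j-1},$$
so $Xz=xz$, and the subalgebra ${\mathfrak{sl}}(2,\R)$ acts on $(x,z)$ by
\begin{equation}\label{sl2}
\p_x,\qquad 2x\p_x+z\p_z,\qquad x^2\p_x+xz\p_z .
\end{equation}
At $x=0$ the first prolongation of the last field is $z\,\p/\p z'$, so (\ref{sl2}) preserves no first order equation for $z$. Its invariants up to order three are functions of $u=z^3D^2z$ and $z^2Du$. The field $y\p_y$ acts as a nonzero multiple of $z\p_z$, under which these invariants have weights 4 and 6. Therefore $k=n-1$ is impossible, $k=n-2$ gives rows 7 and 8, and $k=n-3$ gives row 9.

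For type 16 the invariants of $\langle\p_y,y\p_y,y^2\p_y\rangle$ are $x$, the Schwarzian (\ref{schwarz}) and its derivatives. The other generators act on $x$ and $z=|S|^{-1/4}$ by (\ref{sl2}). So $n=4$ is impossible, and $n=5$ gives row 13. Type 7 becomes type 16 in the complex coordinates $x\pm iy$. Hence it too preserves no fourth order equation, and it has $\rho_4=6$. Formula (\ref{system}) with $d=0$ gives row 14.

The invariants of type 5 give row 10. Under $x\p_x+y\p_y$ they have weights $-4/3$ and $-2$, which gives rows 11 and 12 for type 6. For type 8 and $n\leq6$, the 6-jets of solutions form an invariant manifold of dimension less than 8, so $y_2\Theta^2$ vanishes on it. This excludes $n=6$ and gives row 15 for $n=5$. For $n=4$ the only candidate is row 11, the equation of parabolas, and it is not projectively invariant. For $n=7$ formula (\ref{system}) gives row 16.

The values of $c$ excluded in Table 2 lead to rows 3, 8, 11 or 15, which have larger algebras. It remains to show that for the other values the algebra is full. If it is not, then on some open set the equation has a full algebra ${\mathfrak s}\supsetneq\g$, with $\dim{\mathfrak s}\geq n+2$. By what we have just shown, the equation and $\mathfrak s$ are equivalent to those of row 2, 3, 8, 11 or 15. Thus $\mathfrak s$ is solvable or isomorphic to one of
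\begin{equation}\label{over}
{\mathfrak{gl}}(2,\R)\ltimes\R^{n},\qquad
{\mathfrak{gl}}(2,\R)\ltimes\R^{n-2},\qquad
{\mathfrak{sl}}(3,\R)\quad(n=5),
\end{equation}
where the modules $\R^n$ and $\R^{n-2}$ are irreducible.

Write the equation as $y_n=f$ and put $q=y_{n-1}$. A point transformation gives $\bar y_j=\mu\nu^jy_j+(\mbox{terms of lower order})$ for $j\geq2$, where $\mu$ and $\nu=1/D\bar x$ are functions on $J^1$. By (B),
$$f_{qq}=\mu\nu^{n-2}\,\bar f_{\bar q\bar q}.$$
So it is an invariant property of $f$ to be affine in $q$, or to be quadratic (of degree exactly two) in $q$. In the quadratic case $1/f_{qq}$ is a function on $J^{n-2}$ which is multiplied by $\mu\nu^{n-2}=\p\bar y_{n-2}/\p y_{n-2}$. As $n-2\geq2$, the function
\begin{equation}\label{chi}
\chi=\frac{\p}{\p y_{n-2}}\left(\frac1{f_{qq}}\right)
\end{equation}
is an absolute invariant. Rows 2, 3 and 15 are affine. Rows 8 and 11 are quadratic, with $\chi=(n-1)/(2n)$ and $\chi=3/10$ respectively. We now go through the table.

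{\em Rows 4, 5, 6, 12, and row 9 with $c\neq0$.} None of these is affine. The quadratic ones are row 4 with exponent 2, where $\chi=0$, and row 6, where $\chi=1/(2c)$. For the permitted $c$ they are not equivalent to rows 8 or 11.

{\em Rows 8 and 11.} These are quadratic, whereas equations with more than $n+2$ symmetries are affine.

{\em Rows 13--16.} No algebra in (\ref{over}) has a proper semisimple subalgebra of dimension 6 or 8. For ${\mathfrak{sl}}(3,\R)$ this holds because ${\mathfrak{sl}}(2,{\mathbb C})\oplus{\mathfrak{sl}}(2,{\mathbb C})$ has no faithful three-dimensional module.

{\em Row 9 with $c=0$, $n\neq5$.} The equation is affine and $\g$ is not solvable, so $\mathfrak s$ would be the first algebra in (\ref{over}). As modules over ${\mathfrak{sl}}(2,\R)\subset\g$, the algebras $\g$ and $\mathfrak s$ have irreducible summands of dimensions $3,1,n-3$ and $3,1,n$. The first module does not embed in the second.

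{\em Rows 7 and 10.} These are quadratic, so $\mathfrak s$ would be the second algebra in (\ref{over}), with derived algebra $\g\cong{\mathfrak{sl}}(2,\R)\ltimes\R^{n-2}$. Then $\mathfrak s$ contains a field $Z$ which commutes with the given ${\mathfrak{sl}}(2,\R)$ and acts as the identity on $\R^{n-2}$. The field $Z_0=-y\p_y$ in row 7, or $Z_0=-x\p_x-y\p_y$ in row 10, has the same brackets with $\g$. So $Z-Z_0$ commutes with $\p_x$, $\p_y$ and the scaling in $\g$, and must vanish. But $Z_0$ is not a symmetry when $c\neq0$.
\end{proof}

For example, Theorems \ref{main} and \ref{large} show that the projective algebra of the plane is full for $n=5$ and for every $n\geq7$, but not for $n=4$ or $n=6$. The invariant (\ref{chi}) also settles the one transitive four-dimensional realization to which Theorem \ref{test} does not apply at order four.

\begin{center} {\bf Algebra} $A_{4,9}^1$ \end{center}
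The realization $\p_x,\ \p_y,\ x\p_y,\ x\p_x+2y\p_y$ has $\rho_2=3$. The fourth order equations which admit it are \cite{CCN}
\begin{equation}\label{a491}
y_4=F(y_2)\,y_3^2 .
\end{equation}
For $F\neq0$ they are quadratic, with $\chi=\frac12(1/F)'$. Every quadratic fourth order equation in Table 2 has constant $\chi$. So the algebra is full unless $F$ is constant or $F=c/(y_2-a)$. In those cases it is not full: a constant $F$ gives row 3 or 4, and $F=c/(y_2-a)$ gives an equation which admits type 26 in the variables $x$ and $y-ax^2/2$.

\section{Integration by Lie's method}

The integration of (\ref{system}) follows the classical route \cite{Lie,Olver}. Where $DI_1\neq0$, the derivatives ${\rm d}I_j/{\rm d}I_1$ along solutions are invariants, hence functions of $I$. This gives a reduced system of $mn-r$ first order equations. Each of its solutions defines an invariant manifold of dimension $r+1$, on which the equation has $r$ independent symmetries transversal to its solutions. If $\g$ is solvable, Lie's theorem completes the integration by quadratures. For $m=1$ and $r=n$ there is no reduced system to solve. We give one solvable and one nonsolvable example of order four. In both, Theorem \ref{test} shows that no further point symmetry is available.

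\begin{center} {\bf Algebra} $A_{4,12}$ \end{center}
This algebra has a second realization, type 4, which consists of the similarities of the plane. Let $\kappa$ be the Euclidean curvature, $s$ the arc length and $\theta$ the angle of the tangent. The invariant equation is
$$\kappa_{ss}=\kappa^3F(t),\qquad t=\kappa_s/\kappa^2,$$
and the algebra is full, for instance, when $F=\sin t$. Since ${\rm d}\theta=\kappa\,{\rm d}s$, we obtain
$$\frac{{\rm d}t}{{\rm d}\theta}=F(t)-2t^2,\qquad
\frac{{\rm d}\log|\kappa|}{{\rm d}\theta}=t,\qquad
\frac{{\rm d}x}{{\rm d}\theta}=\frac{\cos\theta}{\kappa},\qquad
\frac{{\rm d}y}{{\rm d}\theta}=\frac{\sin\theta}{\kappa}.$$
These are four successive quadratures.

\begin{center} {\bf Algebra} $A_{3,8}\oplus A_1$ \end{center}
For type 14 the equation is $DS=F(S)$. In \cite{CCN} it is reduced by one quadrature to a third order equation, which leads to a Riccati equation \cite{IN}. This last step cannot in general be replaced by quadratures. Define an algebraic function $F$, analytic on $\R$, by
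$$F(\tau^3+\tau)=3\tau^2+1 .$$
Then $F''=6(1-3\tau^2)/(1+3\tau^2)^3$ has two simple zeros. In a relation $(at+b)F'''=\lambda F''$ the factor $at+b$ would vanish at both, so the relation is trivial. By Theorem \ref{test} the algebra is full.

The first quadrature gives $S=\tau^3+\tau$ with $\tau=x-x_0$. Hence $\psi=|y_1|^{-1/2}$ satisfies
$$\psi''+\tfrac12(\tau^3+\tau)\,\psi=0 .$$
An equation $\psi''=P\psi$ with $P$ a polynomial of odd degree has no nonzero Liouvillian solution \cite{Kov}. Therefore no solution $y(x)$ of this fourth order equation is Liouvillian over ${\mathbb C}(x)$.

\section{Tables}

Table 1 is the part of the classification \cite{GKO} that we use, with the numbering of that paper. Near a generic point, every nonzero planar algebra which is intransitive or has dimension at least four is equivalent to one of its entries. The intransitive types are marked with $(\ast)$. Here $V$ is a $k$-dimensional space of functions of $x$, and $L$ is the monic operator of order $k$ with kernel $V$. In types 22 and 23, $L$ has constant coefficients. The space of polynomials in $x$ of degree less than $k$ is $P_k$, and $k\geq2$ in types 24 and 26--28.\\

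\noindent Table 2 contains the full algebras of dimension $r>n\geq4$ and their equations. In rows 7--9, $z=|y_k|^{-1/(k+1)}$; in row 13, $z=|S|^{-1/4}$; in each case $u=z^3D^2z$. In rows 14 and 16, $K$ is the invariant constructed in Section 2, which corresponds to the inversive and to the projective curvature.\\

\noindent Table 3 contains all transitive four-dimensional algebras, that is, all four-dimensional full algebras of scalar fourth order equations. The invariants are classical (compare \cite{CCN,Nest}), normalized as in Section 2. Except in the last row, the equation is $K=F(t)$, and the algebra is full whenever $F''$ is not of the form (\ref{exc}). For type 19 we put $v=y^3y_2$ and $\delta=y^2D$.

\begin{center}
{\small Table 1\\[2pt]
\begin{tabular}{|l|l|l|}
\hline\hline
Type & Generators & $r$\\ \hline\hline
4 & $\p_x,\ \p_y,\ x\p_x+y\p_y,\ y\p_x-x\p_y$ & 4\\ \hline
5 & $\p_x,\ \p_y,\ x\p_x-y\p_y,\ y\p_x,\ x\p_y$ & 5\\ \hline
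6 & type 5 and $x\p_x+y\p_y$ & 6\\ \hline
7 & type 4 and $(x^2-y^2)\p_x+2xy\p_y,\ 2xy\p_x+(y^2-x^2)\p_y$ & 6\\ \hline
8 & type 6 and $x^2\p_x+xy\p_y,\ xy\p_x+y^2\p_y$ & 8\\ \hline
11 $(\ast)$ & $\p_y,\ y\p_y,\ y^2\p_y$ & 3\\ \hline
13 & $\p_x,\ \p_y,\ x\p_x,\ y\p_y$ & 4\\ \hline
14 & type 11 and $\p_x$ & 4\\ \hline
15 & the generators of type 28 with $k=1$ & 5\\ \hline
16 & type 11 and $\p_x,\ x\p_x,\ x^2\p_x$ & 6\\ \hline
19 & $\p_x,\ x\p_x,\ y\p_y,\ x^2\p_x+xy\p_y$ & 4\\ \hline
20 $(\ast)$ & $V\p_y$ \quad (type 9 if $k=1$) & $k$\\ \hline
21 $(\ast)$ & $y\p_y,\ V\p_y$ \quad (type 10 if $k=1$) & $k+1$\\ \hline
22 & $\p_x,\ V\p_y$ & $k+1$\\ \hline
23 & $\p_x,\ y\p_y,\ V\p_y$ & $k+2$\\ \hline
24 & $\p_x,\ x\p_x+\alpha y\p_y,\ P_k\p_y$ & $k+2$\\ \hline
25 & $\p_x,\ x\p_x+(ky+x^k)\p_y,\ P_k\p_y$ & $k+2$\\ \hline
26 & $\p_x,\ x\p_x,\ y\p_y,\ P_k\p_y$ & $k+3$\\ \hline
27 & $\p_x,\ 2x\p_x+(k-1)y\p_y,\ x^2\p_x+(k-1)xy\p_y,\ P_k\p_y$ & $k+3$\\ \hline
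28 & type 27 and $y\p_y$ & $k+4$\\ \hline\hline
\end{tabular}}
\end{center}

\begin{center}
{\small Table 2\\[2pt]
\begin{tabular}{|r|p{2.9cm}|l|l|p{3.1cm}|}
\hline\hline
Row & Type & $r$ & Equation & Conditions\\ \hline\hline
1 & 21, $k=n$ & $n+1$ & $Ly=0$ & not equivalent to a linear equation with constant coefficients\\ \hline
2 & 23, $k=n$ & $n+2$ & $Ly=0$ & not equivalent to $y_n=0$\\ \hline
3 & 28, $k=n$ & $n+4$ & $y_n=0$ & \\ \hline
4 & 24, $k=n-1$, $\alpha\neq n-1,n$ & $n+1$ & $y_n=c\,|y_{n-1}|^{(\alpha-n)/(\alpha-n+1)}$ & $c\neq0$\\ \hline
5 & 25, $k=n-1$ & $n+1$ & $y_n=c\,e^{-y_{n-1}/(n-1)!}$ & $c\neq0$\\ \hline
6 & 26, $k=n-2$ & $n+1$ & $y_n=c\,y_{n-1}^2/y_{n-2}$ & $c\neq0,\ n/(n-1)$; $c\neq5/3$ if $n=4$\\ \hline
7 & 27, $k=n-2$ & $n+1$ & $u=c$ & $c\neq0$\\ \hline
8 & 28, $k=n-2$ & $n+2$ & $(n-1)y_{n-2}y_n=ny_{n-1}^2$ & (this is $u=0$)\\ \hline
9 & 28, $k=n-3$ (15 if $n=4$) & $n+1$ & $z^2Du=c\,|u|^{3/2}$ & $c\neq0$ if $n=5$\\ \hline
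10 & 5, $n=4$ & 5 & $\Delta=c\,|y_2|^{8/3}$ & $c\neq0$\\ \hline
11 & 6, $n=4$ & 6 & $\Delta=0$ & \\ \hline
12 & 6, $n=5$ & 6 & $\Theta=c\,|\Delta|^{3/2}$ & $c\neq0$\\ \hline
13 & 16, $n=5$ & 6 & $u=c$ & \\ \hline
14 & 7, $n=5$ & 6 & $K=c$ & \\ \hline
15 & 8, $n=5$ & 8 & $\Theta=0$ & \\ \hline
16 & 8, $n=7$ & 8 & $K=c$ & \\ \hline\hline
\end{tabular}}
\end{center}

\begin{center}
{\small Table 3\\[2pt]
\begin{tabular}{|l|l|l|p{3.6cm}|}
\hline\hline
Type & $t$ & $K$ & Lie algebra \cite{PW}\\ \hline\hline
4 & $\kappa_s/\kappa^2$ & $\kappa_{ss}/\kappa^3$ & $A_{4,12}$\\ \hline
13 & $y_1y_3/y_2^2$ & $y_1^2y_4/y_2^3$ & $2A_2$\\ \hline
14 & $S$ & $DS$ & $A_{3,8}\oplus A_1$\\ \hline
19 & $|v|^{-3/2}\,\delta v$ & $v^{-2}\,\delta^2v$ & $A_{3,8}\oplus A_1$\\ \hline
22, $k=3$ & $Ly$ & $D(Ly)$ & $A_{3,2}\oplus A_1$, $A_{3,4}\oplus A_1$, $A_{3,5}^a\oplus A_1$, $A_{3,6}\oplus A_1$, $A_{3,7}^a\oplus A_1$, $A_{4,1}$, $A_{4,2}^a$, $A_{4,3}$, $A_{4,4}$, $A_{4,5}^{a,b}$, $A_{4,6}^{a,b}$\\ \hline
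23, $k=2$ & $D(Ly)/Ly$ & $D^2(Ly)/Ly$ & $2A_2$, $A_{4,9}^0$, $A_{4,12}$\\ \hline
24, $k=2$, $\alpha\neq2$ & $y_3|y_2|^{(3-\alpha)/(\alpha-2)}$ & $y_4|y_2|^{(4-\alpha)/(\alpha-2)}$ & $A_{4,8}$, $A_{4,9}^0$, $A_{4,9}^b$\\ \hline
25, $k=2$ & $y_3e^{y_2/2}$ & $y_4e^{y_2}$ & $A_{4,7}$\\ \hline
24, $k=2$, $\alpha=2$ & \multicolumn{2}{l|}{equation (\ref{a491}), with $F\neq0$ and $1/F$ not affine} & $A_{4,9}^1$\\ \hline\hline
\end{tabular}}
\end{center}

\end{document}
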